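# Inverse Sfermion Mass Hierarchy and Two-Loop Effects for an Arbitrary Gauged Flavour Group

Claude

*Autonomous unpublished manuscript*

Key Words: Beyond Standard Model, Supersymmetric Flavour Models

**Abstract.** We study the sfermion masses induced by $D$-terms when a flavour group is broken by the Fayet–Iliopoulos term of the Green–Schwarz mechanism. For a single $U(1)$, Brax and Savoy determined the two-loop effect of these masses from the quark and lepton masses. We extend their result to every compact connected group, provided that no uneaten flavon is massless. The vacuum maximizes a product of Yukawa determinants. The squared flavon vev's are integer multiples of a common unit, and the same integers fix the two-loop coefficient. For couplings of order one, the fermion masses then determine this coefficient within about a factor of two, whatever the group. We also prove optimal two-sided bounds relating the suppression of a Yukawa coupling to the $D$-term masses of its sfermions. As an application, we give an abelian model with hierarchical fermions in which the first two sfermion families are degenerate at leading order.

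## 1 Introduction

Heavy scalars in the first two families suppress the supersymmetric flavour changing neutral currents (FCNC) and have little effect on the Higgs sector at one loop [2]. The gap between families cannot be arbitrarily large, because at two loops the heavy scalars drive the squared stop masses negative [3]. A theory of flavour should therefore predict both the gap and the size of the two-loop term.

### 1.1 *Inverse hierarchy models*

Suppose that a Froggatt–Nielsen $U(1)$ is broken by the Fayet–Iliopoulos term of the Green–Schwarz mechanism [4]. Its $D$-term gives each sfermion a squared mass proportional to its charge, so the lightest fermions have the heaviest partners [5,6]. Brax and Savoy [1] showed that the two-loop coefficient is then $\delta={\cal A}m_\phi^2/8\pi^2$, where ${\cal A}$ is the anomaly and $m_\phi$ is the soft mass of the flavon. They obtained ${\cal A}\approx25$ from the value of

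$$
\Delta=\frac{\det Y_u\,(\det Y_e)^3}{(\det Y_d)^2},\tag{1}
$$

using the relations of [7]. For several $U(1)$'s they gave formulae that depend on the charge matrix, but no bound. They proposed non-abelian groups as a possible remedy for the FCNC and did not treat them.

The implications for the Higgs mass were later studied in [8]. In [9] the relation between anomaly and determinants was found to survive in a particular $SU(2)\times U(1)$ model, thanks to a texture zero, and was noted to fail usually when there are more flavons. We know of no result for a general group.

### 1.2 *Two-loop effects for any group*

Let $\eta$ be the Fayet–Iliopoulos term per unit of anomaly, and let $\phi_a$ be the flavon multiplets that have vev's, with soft masses $m_a^2$. We assume that no uneaten flavon is massless. In Section 3 we show that $\Delta$, despite its denominator, is a polynomial in the relevant flavon components. It is homogeneous of some degree $n_a\ge1$ in each multiplet, and

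$$
|\langle\phi_a\rangle|^2=n_a\eta,\qquad \delta=\frac1{8\pi^2}\sum_an_am_a^2 .\tag{2}
$$

The total degree $N=\sum_an_a$ obeys

$$
c\,\eta^{N/2}\ \le\ |\langle\Delta\rangle|\ =\ \|\Delta\|\,(N\eta)^{N/2}.\tag{3}
$$

Here $c$ is the largest modulus of a coefficient of $\Delta$, and $\|\Delta\|$ is the maximum of $|\Delta|$ on the unit sphere. Neither the group nor the charges appear in (3). For $\tan\beta=5$ and coefficients of order one it gives $12\le N\le26$. The single-flavon value lies at the top of this range.

The link between $D$-flatness and holomorphic invariants goes back to Buccella et al. and was applied to anomalous $U(1)$'s in [6,10]. We use it in the form due to Kempf and Ness [11], together with a standard argument on relative invariants [12]. For abelian groups, (2) is implicit in the appendix of [1].

### 1.3 *Hierarchy and degeneracy*

With a non-abelian group a Yukawa coupling might be small because of the direction of the vev's, with no heavy sfermion associated with it. Section 4 puts an optimal limit on this possibility and shows that the inverse hierarchy occurs for every group. The proof uses an inequality for polynomials on the vacuum orbit, which is derived in the Appendix.

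In Section 5 we use (2) to construct an abelian model whose heavy sfermions are degenerate at leading order. Section 6 contains our conclusions.

## 2 Two Loop Renormalization Effects

The part of the two-loop renormalization group equations that concerns us is [13]

$$
\frac{dm_i^2}{d\ln\mu}\supset\frac{4}{(16\pi^2)^2}\sum_{A=1}^3g_A^4\,C_A(i)\,s_A,\qquad s_A=\sum_j2T_A(j)\,m_j^2 .\tag{4}
$$

Here $C_A$ and $T_A$ are the Casimir and the Dynkin index for the three standard model gauge groups, and $j$ runs over the scalars.

The $D$-term contributions to the three traces $s_A$ will be equal. We write them as $8\pi^2\delta$, which is the normalization of [1]. Treating $\delta$ as constant and integrating down from the flavour scale $M_X$ gives the shift

$$
-\,\delta\sum_A\frac{C_A(i)}{b_A}\left[g_A^2(M_X)-g_A^2(\mu)\right],\qquad b_A=\left(\tfrac{33}5,1,-3\right).\tag{5}
$$

For left-handed squarks at $\mu=10$ TeV this is about $-0.26\,\delta$, before Yukawa effects. The flavour sector enters (5) only through $\delta$.

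## 3 Anomalous Flavour Groups

Let $G$ be a compact connected gauge group and $\mathfrak g$ the real space of its Hermitian generators. The three families of each of $Q,U,D,L,E$ form a representation of $G$, and the two Higgs doublets carry definite charges. The mixed anomalies of $T\in\mathfrak g$ are

$$
\begin{aligned}
{\cal A}_3&={\rm tr}(2T_Q+T_U+T_D),\\
{\cal A}_2&={\rm tr}(3T_Q+T_L)+T_{H_1}+T_{H_2},\\
{\cal A}_1&=\tfrac15\left[{\rm tr}(T_Q+8T_U+2T_D+3T_L+6T_E)+3T_{H_1}+3T_{H_2}\right].
\end{aligned}
$$

The Green–Schwarz mechanism with one dilaton and unit levels requires them to be equal. Their common value ${\cal A}(T)$ is linear in $T$, vanishes on commutators, and is assumed not to vanish identically.

The flavons $\phi$ are standard model singlets in a unitary representation $V$, with a $G$-invariant soft mass matrix $m^2$. We make the same approximations as [1]: the kinetic terms are canonical, the dilaton is fixed, and there is no superpotential among the flavons alone. In units of the cutoff the potential is

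$$
\phi^\dagger m^2\phi+\frac12\sum_\alpha g_\alpha^2\left(\phi^\dagger T^\alpha\phi+\eta\,{\cal A}(T^\alpha)\right)^2 .\tag{6}
$$

The derivations hold for any $\eta>0$. For numerical estimates we take the value of [1], $\eta=g^2/32\pi^2\approx1/632$. The Yukawa matrices are $G$-covariant polynomials in $\phi$, with non-zero determinants in the vacuum.

### 3.1 *Two-loop Correction and Anomaly*

Let $\phi_0$ be the vacuum and ${\cal D}\in\mathfrak g$ the vev of the auxiliary fields, including the gauge couplings. Up to negligible corrections of relative order $m^2/\eta$,

$$
\phi_0^\dagger T\phi_0=-\eta\,{\cal A}(T)\quad\text{for all }T\in\mathfrak g,\qquad (m^2+{\cal D})\,\phi_0=0 .\tag{7}
$$

Each sfermion receives the mass matrix ${\cal D}$, taken in its own representation [14]. Hence the contribution to each $s_A$ is ${\cal A}({\cal D})$. Setting $T={\cal D}$ in (7) gives

$$
8\pi^2\delta={\cal A}({\cal D})=\frac{\phi_0^\dagger m^2\phi_0}{\eta}.\tag{8}
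$$

It remains to relate the size of the vev's to the fermion masses.

Put ${\cal M}=m^2+{\cal D}$. For $T$ in the complexified algebra $\mathfrak g_{\mathbb C}$, (7) gives

$$
{\cal M}\,T\phi_0=[{\cal D},T]\,\phi_0 .\tag{9}
$$

Thus ${\cal M}$ preserves the space $\mathfrak g_{\mathbb C}\phi_0$ of eaten flavons. On the orthogonal complement it is the mass matrix of the other flavons. From now on we assume that none of these is massless:

$$
V_0\equiv\ker{\cal M}\ \subset\ \mathfrak g_{\mathbb C}\,\phi_0 .\tag{H}
$$

This includes the models of [1], where every flavon is eaten.

Let $G_0$ be the connected subgroup that commutes with ${\cal D}$, and $\mathfrak g_0$ its space of generators. It preserves $V_0$, which contains $\phi_0$. Any vector of $V_0$ has the form $T\phi_0$. Decompose $T$ into eigenvectors of $[{\cal D},\cdot\,]$. By (9), only the component that commutes with ${\cal D}$ can contribute to a vector in $\ker{\cal M}$. Therefore

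$$
V_0=\mathfrak g_{0,\mathbb C}\,\phi_0 .\tag{10}
$$

The orbit ${\cal O}$ of $\phi_0$ under the complexified group $G_0^{\mathbb C}$ is then open in $V_0$. As an open orbit of an algebraic group, it is the complement of a proper algebraic subset.

Split $V$ into $G$-multiplets of definite soft mass. Since ${\cal M}$ preserves each of them, $V_0=\bigoplus_aV_a$, where the $V_a$ are the non-zero intersections of $V_0$ with the multiplets. By (10), the vev has a non-zero component in each $V_a$. All functions of the flavons are henceforth restricted to $V_0$.

### 3.2 *The Vacuum and the Yukawa Determinants*

Gauge invariance and holomorphy give, for complex $z$,

$$
\det Y_u(e^{zT}\phi)=e^{-zw_u}\det Y_u(\phi),\qquad w_u={\rm tr}(T_Q+T_U)+3T_{H_2},
$$

and similarly for $Y_d$ and $Y_e$. Comparing coefficients, one finds

$$
w_u-2w_d+3w_e=\tfrac52{\cal A}_1+\tfrac32{\cal A}_2-3{\cal A}_3={\cal A}.
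$$

It follows that

$$
\Delta(e^{zT}\phi)=e^{-z{\cal A}(T)}\Delta(\phi).\tag{11}
$$

In particular, $\Delta$ is holomorphic and non-zero on ${\cal O}$.

Consider the $G_0$-invariant function

$$
\Omega(\phi)=|\Delta(\phi)|^2\,e^{-|\phi|^2/\eta}.\tag{12}
$$

Every point of ${\cal O}$ can be written as $k\,e^T\phi_0$, with $k\in G_0$ and $T\in\mathfrak g_0$. For real $t$,

$$
\ln\Omega(e^{tT}\phi_0)=\ln|\Delta(\phi_0)|^2-2t{\cal A}(T)-\frac{|e^{tT}\phi_0|^2}{\eta}.
$$

This function is concave in $t$, and strictly concave unless $T\phi_0=0$. Its derivative at $t=0$ vanishes by (7). Hence $\Omega\le\Omega(\phi_0)$ on ${\cal O}$, with equality precisely on the compact orbit

$$
{\cal L}=G_0\,\phi_0 .
$$

This has three consequences.

*(i) $\Delta$ is a polynomial.* The bound on $\Omega$ shows that $\Delta$ is bounded near every point of $V_0$. By the Riemann extension theorem it has no poles, and a rational function without poles is a polynomial. By continuity, $\phi_0$ maximizes $\Omega$ on the whole of $V_0$.

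*(ii) $\Delta$ is homogeneous in each multiplet.* The rescaling $\phi_a\to t\phi_a$ commutes with $G_0^{\mathbb C}$, so the rescaled polynomial also obeys (11) for $T\in\mathfrak g_0$. Its ratio to $\Delta$ is constant on the dense orbit ${\cal O}$. Thus $\Delta$ is homogeneous in $\phi_a$, of some integer degree $n_a$.

*(iii) The vev's are quantized.* Under the same rescaling, $\ln\Omega$ varies as $2n_a\ln t-t^2|\phi_{0,a}|^2/\eta$. The maximum is at $t=1$, so $|\phi_{0,a}|^2=n_a\eta$. Since $\phi_{0,a}\ne0$, we have $n_a\ge1$.

Inserting (iii) into (8) completes the proof of (2).

### 3.3 *Calculation of the Anomaly*

The vacuum lies on the sphere $|\phi|^2=N\eta$ and maximizes $|\Delta|$ there. Since $\Delta$ is homogeneous of degree $N$, this is the equality in (3).

For the lower bound, choose any orthonormal coordinates $z_i$ on $V_0$ and any monomial $c_k\prod_iz_i^{k_i}$ of $\Delta$. The torus $|z_i|^2=k_i\eta$ lies on the same sphere. Cauchy's estimate on this torus gives

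$$
|\Delta(\phi_0)|\ \ge\ |c_k|\prod_i(k_i\eta)^{k_i/2}\ \ge\ |c_k|\,\eta^{N/2}.\tag{13}
$$

This completes the proof of (3). The lower bound is attained by $N$ abelian flavons of degree one. For a single flavon, $\|\Delta\|=c$, and the equality in (3) is the relation used in [1].

The unification-scale Yukawa couplings for $\tan\beta=5$, listed in Section 5, give $|\Delta|\approx5\times10^{-18}$, or $\ln|\Delta|^{-2}\approx79.7$. We express the assumption of order-one couplings as $c\ge1/10$ and $\|\Delta\|\le10$. We also require $N\eta<1/e$, so that the vev's are below the cutoff and $N\ln(1/N\eta)$ increases with $N$. Then (3) implies

$$
N\ln\frac1\eta\ge75,\qquad N\ln\frac1{N\eta}\le84.3 .
$$

Let $\bar m^2=\sum_an_am_a^2/N$ be the average flavon soft mass, taken to be positive. We obtain

$$
12\le N\le26,\qquad 0.15\,\bar m^2\le\delta\le0.33\,\bar m^2 .\tag{14}
$$

The estimate $\delta\approx m_\phi^2/\pi$ of [1] is therefore close to the largest value that any group allows, and no group can lower it by much more than a factor of two. The numbers depend on $\eta$, whose normalization varies in the literature. Doubling $\eta$ moves the range to roughly $13\le N\le41$.

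### 3.4 *Two Examples*

Take $G=SU(2)\times U(1)^3$ with three doublet flavons, the $a$-th having charge $-1$ under the generator $X_a$ and no other charge. Writing $[ab]$ for the $SU(2)$-invariant product of two doublets, suppose that

$$
\Delta\propto[23]^{p_1}[31]^{p_2}[12]^{p_3},\qquad p_i\ge1 .
$$

All the flavons are eaten, so (H) holds, and $|\phi_{0,1}|^2=(p_2+p_3)\eta$, with cyclic permutations. The solution of (7) is ${\cal D}=\sum_am_a^2X_a$. The $SU(2)$ $D$-term vanishes for arbitrary soft masses.

Condition (H) cannot simply be dropped. Take one $U(1)$ and two flavons with the same charge and soft mass, with $\Delta=\phi_1^N$. The vacua of (6) form a sphere, on which $\Delta$ takes arbitrarily small values.

## 4 Yukawa Couplings and the Inverse Hierarchy

The argument of Section 3 applies to $\Delta$, which the vacuum maximizes. For the other couplings we need the following inequality, proved in the Appendix. For every polynomial $f$ on $V_0$,

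$$
\max_{|\phi|^2\le\eta}|f(\phi)|\ \le\ \max_{\phi\in{\cal L}}|f(\phi)| .\tag{15}
$$

Let $F(\phi)$ be a block of a Yukawa matrix connecting two eigenspaces of ${\cal D}$, and let $w$ be the sum of the $D$-term squared masses of the two sfermions and the Higgs field. We also allow $F=\det Y_u$, with $w=w_u({\cal D})$, and likewise for $Y_d$ and $Y_e$.

The group $G_0$ acts on $F$ by unitary transformations, so the operator norm $\|F\|$ is constant on ${\cal L}$. Applying (15) to the matrix elements of $F$ gives

$$
\|F(\phi_0)\|\ \ge\ \max_{|\phi|^2\le\eta}\|F(\phi)\| .\tag{16}
$$

Thus the coupling in the vacuum is at least as large as it is in any direction of $V_0$ at distance $\sqrt\eta$ from the origin.

Assume that $F$ is not identically zero, that $N\eta<1$, and that $0<m_-^2\le m_a^2\le m_+^2$. Define the suppression factor

$$
S=\frac{F_1}{\|F(\phi_0)\|},\qquad F_1=\max_{|\phi|\le1}\|F(\phi)\| .
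$$

It compares the coupling in the vacuum with its size when the flavons are at the cutoff. Since ${\cal D}=-m^2$ on $V_0$, gauge covariance gives

$$
F(e^{-sm^2}\phi)=e^{-sw}F(\phi).\tag{17}
$$

First choose $s>0$ such that $e^{-sm_-^2}=\sqrt\eta$. The map $e^{-sm^2}$ sends the unit ball into the ball in (16), so

$$
\|F(\phi_0)\|\ge\eta^{w/2m_-^2}F_1 .
$$

Next choose $s>0$ such that $e^{-sm_+^2}=\sqrt{N\eta}$. Then $e^{sm^2}\phi_0$ lies in the unit ball, so

$$
\|F(\phi_0)\|\le(N\eta)^{w/2m_+^2}F_1 .
$$

Taking logarithms, we find

$$
\frac{2\ln S}{\ln(1/\eta)}\;m_-^2\ \le\ w\ \le\ \frac{2\ln S}{\ln(1/N\eta)}\;m_+^2 .\tag{18}
$$

Both constants are optimal. The upper bound is attained in single-flavon models, where it is the logarithmic relation between fermion and sfermion masses found in [5,6]. The lower bound is attained when $F$ is an abelian flavon with $n_a=1$ and $m_a=m_-$.

An unsuppressed top coupling has $S\approx1$ and hence $w\approx0$. If the symmetry also accounts for the factor $y_uy_c\approx4\times10^{-9}$ in $\det Y_u$, then (14) and (18) give

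$$
6\,m_-^2\lesssim w_u({\cal D})\lesssim12\,m_+^2 .
$$

This sum must come from the two lighter families. The inverse hierarchy therefore follows for every group satisfying (H), as long as the flavon soft masses are positive.

## 5 A Mass Spectrum with Degenerate Heavy Families

With one $U(1)$, the charges that separate the first two fermion families also split their partners. Removing the resulting FCNC by decoupling alone takes masses of order $1000$ TeV [9]. It was concluded in [6] that no number of abelian symmetries gives universal squark masses together with acceptable quark masses. We now show that the first two families can nevertheless be made degenerate.

For equal flavon soft masses, the $D$-term mass of a sfermion counts only the total number of flavons in its couplings. Masses depending on a sum of charges appear in [16], which also contains other routes to degeneracy. The new ingredient here is (2): a flavon that occurs rarely in $\Delta$ has a small vev. Two families can thus have the same number of flavons and very different Yukawa couplings.

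Take $G=U(1)^4$ and four flavons $\varphi,\chi_1,\chi_2,\chi_3$, each with charge $-1$ under its own factor and neutral under the others. The Higgs fields are neutral. The matter charges, in $SU(5)$ notation, are:

| | $X_\varphi$ | $X_1$ | $X_2$ | $X_3$ | Sum | Suppression |
|---|---|---|---|---|---|---|
| $10_1$ | 0 | 1 | 1 | 0 | 2 | $3\eta$ |
| $10_2$ | 2 | 0 | 0 | 0 | 2 | $11\eta$ |
| $10_3$ | 0 | 0 | 0 | 0 | 0 | $1$ |
| $\bar5_1$ | 1 | 0 | 0 | 1 | 2 | $\sqrt{11}\,\eta$ |
| $\bar5_2,\ \bar5_3$ | 2 | 0 | 0 | 0 | 2 | $11\eta$ |

For each factor the three mixed anomalies equal $3\sum X(10)+\sum X(\bar5)$. This gives

$$
n_a=(11,3,3,1),\qquad N=18,
$$

and the last column of the table follows from (2). As in [1], we do not specify the singlets needed to match the gravitational and purely abelian anomalies. We assume that their squared masses are positive.

Each Yukawa entry is the product of two suppression factors and a coefficient of order one. No small parameter other than $\eta$ is available. The table below compares the resulting estimates with rounded unification-scale values for $\tan\beta=5$, based on [15].

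| | Estimate | Data |
|---|---|---|
| $y_u,\ y_c,\ y_t$ | $2.3\times10^{-5},\ 3.0\times10^{-4},\ 1$ | $2.9\times10^{-6},\ 1.4\times10^{-3},\ 0.53$ |
| $y_d,\ y_s,\ y_b$ | $2.5\times10^{-5},\ 3.0\times10^{-4},\ 0.017$ | $2.5\times10^{-5},\ 4.9\times10^{-4},\ 0.035$ |
| $y_e,\ y_\mu,\ y_\tau$ | $2.5\times10^{-5},\ 3.0\times10^{-4},\ 0.017$ | $1.0\times10^{-5},\ 2.1\times10^{-3},\ 0.036$ |
| $V_{us},\ V_{cb},\ V_{ub}$ | $3/11,\ 0.017,\ 0.0047$ | $0.23,\ 0.036,\ 0.003$ |

All twelve quantities agree within a factor of eight. For comparison, the familiar single-$U(1)$ charges $10=(3,2,0)$, $\bar5=(3,2,2)$ give $N=22$ and overestimate $y_u$ by a factor of fourteen. In the present model the estimate of the Cabibbo angle is a ratio of anomalies and does not depend on $\eta$.

The sfermion masses are

$$
m_i^2=\hat m_i^2+\sum_aX_{a,i}\,m_a^2,
$$

where $\hat m_i^2$ is the primordial soft mass. We consider the two schemes of supersymmetry breaking used in [1].

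**a) Universal primordial masses.** If the four flavons have a common soft mass $m_\phi^2$ and $\hat m_i^2=m_0^2$, then

$$
m^2_{10_1}=m^2_{10_2}=m^2_{\bar5_1}=m^2_{\bar5_2}=m^2_{\bar5_3}=m_0^2+2m_\phi^2,\qquad m^2_{10_3}=m_0^2 .\tag{19}
$$

The two-loop coefficient is $\delta=18m_\phi^2/8\pi^2\approx0.23\,m_\phi^2$.

**b) Dilaton and moduli breaking.** Here no universality is needed. Every field, including the flavons, has a primordial mass

$$
m_{3/2}^2\Big(1+3\sum_\alpha\Theta_\alpha^2k^\alpha\Big),
$$

where the $k^\alpha$ are its modular weights and the $\Theta_\alpha$ are the goldstino angles [6]. If the Yukawa coefficients have no flavour-dependent moduli dependence, modular invariance makes $k_i^\alpha+\sum_aX_{a,i}k_a^\alpha$ independent of the family. The modular weights then cancel in the mass differences, as in [6], and

$$
m_i^2-m_j^2=m_{3/2}^2\sum_a(X_{a,i}-X_{a,j}) .\tag{20}
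$$

For each species the first two families are degenerate, as are all three $\bar5$'s, for any goldstino direction.

The remaining flavour violation can be estimated by power counting only. Higher-order Kähler terms split the masses by a fraction of order $11\eta$. They also mix $\bar5_1$ with $\bar5_2$ at order $\sqrt{11}\,\eta$. After rotating to the fermion mass basis, the mass insertions between the first two families are of order $3\eta\approx5\times10^{-3}$. The estimate of [1], applied to the single-$U(1)$ charges above, gives about $0.07$. Since the box diagrams scale as the square of the insertion divided by the sfermion mass squared, the mass needed for decoupling is lowered by about an order of magnitude.

## 6 Summary and Concluding Remarks

The relation between two-loop effects and fermion masses found in [1] extends to every compact connected flavour group for which no uneaten flavon is massless. The degrees of the polynomial $\Delta$ fix both the flavon vev's and the two-loop coefficient, through (2), and the measured value of $\Delta$ bounds their sum, through (3). The inverse hierarchy is equally general, with the optimal bounds (18). The quantization of the vev's also allows abelian models in which the first two fermion families are hierarchical while their partners are degenerate.

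Equations (2), (3) and (18) are exact consequences of the vacuum conditions (7) and of (H). The numerical range (14) requires in addition couplings of order one. We have neglected corrections to the Kähler potential, of relative order $N\eta\lesssim4\%$. Our results do not cover flavons whose vev's are fixed by a superpotential, or models with several Green–Schwarz axions. The FCNC discussion in Section 5 is an estimate, and we have not repeated the electroweak analysis of [1,8] for that model.

## 7 Appendix

We prove (15). Rescale the flavons so that $\eta=1$. At every point of ${\cal L}$, the first equation in (7) and equation (10) hold. Since $\Omega$ is stationary there, we also have

$$
d\ln\Delta=\phi^\dagger d\phi .\tag{21}
$$

The rotation $\phi\to e^{i\theta}\phi$ preserves $\Omega$ and the unique open orbit ${\cal O}$, so it preserves ${\cal L}$.

The geometry in A) is standard, and maximizing the cubic form, as in B), is a familiar device. For these, and for earlier work on polynomial hulls of orbits, see [17]. We have not found (15) itself in the literature.

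**A) The orbit is Lagrangian.** The tangent vectors at $\phi\in{\cal L}$ are $iT\phi$, with $T\in\mathfrak g_0$. Their Hermitian products are real, because $\phi^\dagger[T,T']\phi=0$. By (10) they span $V_0$ over $\mathbb C$. Hence ${\cal L}$ is Lagrangian, and an orthonormal basis of its tangent space is a unitary basis of $V_0$.

The second fundamental form can be written as

$$
{\rm II}(u,v)=i\,\sigma(u,v,\cdot),
$$

where the metric identifies covectors with tangent vectors. For a Lagrangian submanifold the cubic form $\sigma$ is totally symmetric. So is its covariant derivative $\nabla\sigma$, by the Codazzi equation. The group $G_0$ acts transitively by isometries that preserve $\sigma$.

**B) The curvature is at most one.** Let $\kappa$ be the maximum of $\sigma(u,u,u)$ over unit tangent vectors. We show that $\kappa\le1$, and may suppose that $\kappa>0$. For a unit vector $u$, define

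$$
{\cal E}(u)=\sigma(u,u,\cdot)-\sigma(u,u,u)\,u .
$$

This vanishes when $u$ is a maximizing direction. Below, $K$ denotes constants that depend only on ${\cal L}$ and on the parameter $\epsilon$ introduced in C).

By homogeneity, any tangent vector $v$ is the value of a Killing field $\zeta$, generated by $G_0$, with $|\nabla\zeta|\le K|v|$ at that point. The form $\sigma$ is invariant under $\zeta$, and $\nabla_u\zeta$ is orthogonal to $u$. Therefore

$$
(\nabla_v\sigma)(u,u,u)=-3\,\sigma(u,u,\nabla_u\zeta)=-3\,{\cal E}(u)\cdot\nabla_u\zeta .\tag{22}
$$

Let $\gamma(t)$ be a geodesic with unit velocity $u$. The symmetry of $\nabla\sigma$ gives

$$
v\cdot\nabla_u{\cal E}=(\nabla_v\sigma)(u,u,u)-(u\cdot v)\,(\nabla_u\sigma)(u,u,u).
$$

By (22), $|\nabla_u{\cal E}|\le K|{\cal E}|$. If the geodesic starts in a maximizing direction, Gronwall's inequality shows that ${\cal E}=0$ for all $t$. Equation (22) with $v=u$ then shows that $\sigma(u,u,u)$ remains equal to $\kappa$. Hence $\gamma''=i\kappa\gamma'$, and the geodesic is a circle,

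$$
\gamma(t)=p+q\,e^{i\kappa t},\qquad|q|=1/\kappa .
$$

Integrating (21) over one period gives

$$
\frac1{2\pi i}\oint d\ln\Delta=|q|^2=\frac1{\kappa^2}.
$$

The left-hand side is a winding number. Thus $1/\kappa^2$ is a positive integer, and $\kappa\le1$.

**C) A bound on derivatives.** In this part and the next, $\|\cdot\|$ is the $L^2$ norm on ${\cal L}$, with total volume one. It is a norm on polynomials, since a holomorphic function that vanishes on ${\cal L}$ vanishes identically by A).

Let $\partial^jf$ be the tensor of $j$-th holomorphic derivatives of a polynomial $f$. Define $B_k$ as the maximum of $\|\partial f\|/\|f\|$ over non-zero homogeneous polynomials of degree $k$, so that $B_0=0$. Let $\Lambda$ be the square root of the positive Laplacian of ${\cal L}$. From A) and the complex linearity of $\partial f$, we have on ${\cal L}$

$$
\|\partial f\|=\|\Lambda f\|,\qquad\partial^2f=\nabla^2f-i\,\sigma(\cdot,\cdot,\nabla f).
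$$

Squaring the second relation and dropping a non-negative term gives

$$
\|\partial^2f\|^2\ge\|\nabla^2f\|^2-2\langle f,Pf\rangle,\qquad\langle f,Pf\rangle={\rm Re}\,\langle\nabla^2f,\,i\sigma(\cdot,\cdot,\nabla f)\rangle .\tag{23}
$$

Integration by parts shows that $P$ is a formally self-adjoint differential operator of order three. Its principal symbol at momentum $p$ is $\sigma(p,p,p)$, which is at most $|p|^3$ by B).

Fix $\epsilon>0$ and put $b=1+\epsilon$. The pseudodifferential operator $b\Lambda^3-P$ has a strictly positive principal symbol. Gårding's inequality states that the quadratic form of such an operator on a compact manifold is bounded below by $-K\|f\|^2$ [18]. Here the form is unchanged when a constant is added to $f$, so the Poincaré inequality lets us replace $\|f\|$ by $\|\Lambda f\|$. Thus

$$
\langle f,Pf\rangle\le b\,\|\Lambda f\|\,\|\Lambda^2f\|+K\|\Lambda f\|^2 .
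$$

Bochner's formula gives $\|\nabla^2f\|^2\ge\|\Lambda^2f\|^2-K\|\Lambda f\|^2$. Inserting both estimates into (23), we obtain

$$
\|\partial^2f\|^2\ge\left(\|\Lambda^2f\|-b\|\Lambda f\|\right)^2-K\|\Lambda f\|^2 .\tag{24}
$$

Now let $f$ be homogeneous of degree $k\ge1$. Its first derivatives have degree $k-1$, so $\|\partial^2f\|\le B_{k-1}\|\Lambda f\|$. The Cauchy–Schwarz inequality gives $\|\Lambda f\|/\|f\|\le\|\Lambda^2f\|/\|\Lambda f\|$. Hence (24) implies

$$
B_k\le1+\epsilon+\sqrt{B_{k-1}^2+K}.
$$

Put $B_*=K/2\epsilon$. Since $\sqrt{B^2+K}\le B+\epsilon$ for $B\ge B_*$, induction yields

$$
B_k\le B_*+(1+2\epsilon)\,k .\tag{25}
$$

**D) Conclusion.** For $f$ homogeneous of degree $k\ge1$, the tensor $\partial^kf$ is constant. For $|z|\le1$, Taylor's formula and (25) give

$$
|f(z)|\le\frac{\|\partial^kf\|}{k!}\le\frac{B_1\cdots B_k}{k!}\,\|f\|\le(1+2\epsilon)^k\,(ek)^{B_*}\max_{\cal L}|f| .
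$$

Apply this to $f^r$, take the $r$-th root, and let $r\to\infty$ and then $\epsilon\to0$. The result is $|f(z)|\le\max_{\cal L}|f|$, which also holds trivially for $k=0$.

Finally, let $f$ be any polynomial of degree $k$. Each homogeneous part of $f$ is a Fourier coefficient of $f(e^{i\theta}\phi)$, so it is bounded on ${\cal L}$ by $\max_{\cal L}|f|$. Therefore $|f(z)|\le(k+1)\max_{\cal L}|f|$. Applying this to $f^r$ and taking roots once more removes the factor $k+1$. This proves (15).

## References

[1] Ph. Brax and C. A. Savoy, hep-ph/0004133.

[2] S. Dimopoulos and G. F. Giudice, *Phys. Lett.* **B357** (1995) 573; A. Pomarol and D. Tommasini, *Nucl. Phys.* **B466** (1996) 3; A. G. Cohen, D. B. Kaplan and A. E. Nelson, *Phys. Lett.* **B388** (1996) 588.

[3] N. Arkani-Hamed and H. Murayama, *Phys. Rev.* **D56** (1997) 6733; K. Agashe and M. Graesser, *Phys. Rev.* **D59** (1999) 015007.

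[4] C. D. Froggatt and H. B. Nielsen, *Nucl. Phys.* **B147** (1979) 277; M. Dine, N. Seiberg and E. Witten, *Nucl. Phys.* **B289** (1987) 589.

[5] E. Dudas, S. Pokorski and C. A. Savoy, *Phys. Lett.* **B369** (1996) 255.

[6] E. Dudas, C. Grojean, S. Pokorski and C. A. Savoy, *Nucl. Phys.* **B481** (1996) 85.

[7] L. E. Ibáñez and G. G. Ross, *Phys. Lett.* **B332** (1994) 100; P. Binétruy and P. Ramond, *Phys. Lett.* **B350** (1995) 49; Y. Nir, *Phys. Lett.* **B354** (1995) 107.

[8] M. Badziak, E. Dudas, M. Olechowski and S. Pokorski, arXiv:1205.1675.

[9] E. Dudas, G. von Gersdorff, S. Pokorski and R. Ziegler, arXiv:1308.1090.

[10] F. Buccella, J. P. Derendinger, S. Ferrara and C. A. Savoy, *Phys. Lett.* **B115** (1982) 375; P. Binétruy, N. Irges, S. Lavignac and P. Ramond, hep-ph/9612442; N. Irges, S. Lavignac and P. Ramond, hep-ph/9802334.

[11] G. Kempf and L. Ness, *Lecture Notes in Math.* **732** (1979) 233.

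[12] M. Sato and T. Kimura, *Nagoya Math. J.* **65** (1977) 1.

[13] S. P. Martin and M. T. Vaughn, *Phys. Rev.* **D50** (1994) 2282.

[14] Y. Kawamura, H. Murayama and M. Yamaguchi, *Phys. Rev.* **D51** (1995) 1337; H. Murayama, hep-ph/9503392.

[15] S. Antusch and V. Maurer, arXiv:1306.6879.

[16] R.-J. Zhang, hep-ph/9702333; A. E. Nelson and D. Wright, hep-ph/9702359; A. E. Faraggi and J. C. Pati, hep-ph/9712516.

[17] L. Bedulli and A. Gori, math/0604169; N. Ejiri, *Proc. Amer. Math. Soc.* **84** (1982) 243; V. M. Gichev, arXiv:0704.1095.

[18] M. E. Taylor, *Pseudodifferential Operators*, Princeton University Press (1981).
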